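# Optimal teleportation of the one-qubit state with environment-disturbed recovery operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study teleportation when Bob's recovery operation decoheres at rate $\gamma$ and his rotation rate is at most $\omega$. We optimize over the shared state, Alice's measurement, and the shapes and durations of Bob's pulses. For arbitrary relaxation times $T_1,T_2$ and temperature, we find a necessary and sufficient condition for a critical rotation rate to exist. None exists in the dissipative and dephasing environments. There the optimal fidelity exceeds $2/3$ by $\frac12(\omega/2\gamma)^{4/3}$ and $\frac{4-3\ln3}{9}(\omega/\gamma)^2$, respectively, to leading order in $\omega/\gamma$. At zero temperature with $T_2<T_1$, Bob can beat the classical limit merely by choosing how long to wait. We also obtain the optimal leading error for fast rotations and the optimal growth law of the critical transmission time.

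## 1 Introduction

Quantum teleportation [1] transfers an unknown qubit from Alice to Bob by means of shared entanglement and a classical message. In the standard protocol $\mathcal P_0$, Alice measures in the Bell basis and Bob applies a Pauli rotation. A protocol is called nonclassical if its average fidelity exceeds $2/3$, the best value possible without entanglement [2].

Imperfect shared states have received much attention. Local noise can sometimes raise the fidelity [3], and the operations of both parties have been optimized in several settings [4–7]. Recent work also optimizes the timing of the sender's actions in postselected schemes [8,9].

The recovery operation, however, takes time and decoheres as well [10]. Yeo, Kho and Wang [11] analyzed $\mathcal P_0$ with dephased corrections and a noiseless trivial correction, and found that with an ideal channel the value $2/3$ can be approached at any rotation rate. Hu [12] treated dissipative, noisy and dephasing environments with one duration for all corrections. That work reported critical rotation rates, critical transmission times, and a fixed ordering in which dephasing is the least harmful environment. Di Franco and Ballester [13] observed that Alice can profit from changing her basis when some corrections are more reliable than others.

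Here we ask which of the limitations found in [11,12] survive when the whole protocol is optimized. We characterize exactly the relaxing environments that impose a critical rate. For slow rotations we find the optimal advantage in the dissipative and dephasing environments, and it reverses the ordering of [12]. For fast rotations we reduce the error of [12] by one third under its own timing convention, and prove this optimal to leading order. Finally, we determine how the critical transmission time grows with $\omega$.

## 2 Basic formalism

Bob applies a Hamiltonian $\mathbf h(t)\cdot\boldsymbol\sigma/2$ with $|\mathbf h(t)|\le\omega$. His Bloch vector obeys

$$\dot{\mathbf r}=\mathbf h\times\mathbf r-\mathrm{diag}(\Gamma_2,\Gamma_2,\Gamma_1)\,\mathbf r+\Gamma_1(1-2\nu)\hat{\mathbf z}.\tag{1}$$

Here $\Gamma_i=1/T_i$, $\Gamma_2>0$ and $0\le\Gamma_1\le2\Gamma_2$. The ground state is $|0\rangle$, and $\nu\le1/2$ is the equilibrium population of $|1\rangle$. When $\Gamma_1=0$ we put $\nu=1/2$. The environments of [12] are

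$$(\Gamma_1,\Gamma_2,\nu)=(\gamma,\tfrac\gamma2,0),\quad(2\gamma,\gamma,\tfrac12),\quad(0,\tfrac\gamma2,\tfrac12),$$

called dissipative ($di$), noisy ($no$) and dephasing ($de$). Throughout,

$$\epsilon=\omega/\gamma,\qquad c=e^{-\Gamma_2t},\qquad x=e^{-\Gamma_1t}.$$

Let $\mathcal R_\omega$ be the closure of the set of channels generated by (1), over all controls and durations $t\ge0$. Taking the closure changes no supremum, so every strict advantage found below is attained with finite durations.

A protocol consists of a shared state $\rho$, a measurement $\{\Pi_m\}$ on Alice's share and the input, and recovery operations $\Lambda_m\in\mathcal R_\omega$. Bob holds one qubit and delivers it when his operation ends. No outcome is discarded. The duration may depend on $m$ unless we specify a common duration.

By Lemma 1 of Chitambar and Leditzky [7] and the fidelity relation of [2], the average fidelity is

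$$F=\frac{2+\lambda}{6},\qquad\lambda=\sum_m\mathrm{tr}\big[\Pi_m(\mathrm{id}\otimes\Lambda_m)(\rho)\big],\tag{2}$$

where the input space is identified with Bob's output space. A protocol is therefore nonclassical exactly when $\lambda>2$. We write $F^*$ and $\lambda^*$ for the suprema over all protocols. They are nondecreasing in $\omega$, and the critical rate is $\omega_c=\inf\{\omega:F^*>2/3\}$.

With $J(\Lambda)=\sum_{ij}|i\rangle\langle j|\otimes\Lambda(|i\rangle\langle j|)$, one has

$$\lambda^*=\min\{\lambda:\ Y\ge J(\Lambda)\ \text{for all }\Lambda\in\mathcal R_\omega,\ \ \mathrm{tr}_BY\le\lambda I\}.\tag{3}$$

To see this, give Alice the purification of $\rho$, which cannot hurt. Then (2) becomes $\sum_m\mathrm{tr}[M_mJ(\Lambda_m)]$, where the $M_m\ge0$ are arbitrary subject to $\sum_mM_m=\tau\otimes I$ for some state $\tau$. For finitely many channels, (3) is the usual semidefinite duality of channel discrimination (see [14]). The feasible $Y$ at level $\lambda^*$ thus form a nonempty compact set for each finite subfamily. The finite intersection property gives (3).

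We also use $\chi=J/2$ in the Bell basis $e_0=(|00\rangle+|11\rangle)/\sqrt2$, $e_j=-i(I\otimes\sigma^j)e_0$. By (3), a diagonal matrix $Q$ that dominates every $\chi$ gives $\lambda\le\mathrm{tr}\,Q$. Let $T$ be the linear part of the Bloch map. A real unit vector $u$, read as a quaternion, represents a rotation $R_u$, and

$$4u^T\chi u=1+\mathrm{tr}(R_u^TT).\tag{4}$$

For unital channels $\chi$ is real, with

$$4\chi_{00}=1+\mathrm{tr}\,T,\qquad4\chi_{jk}=(1-\mathrm{tr}\,T)\delta_{jk}+T_{jk}+T_{kj},\qquad4\chi_{01}=T_{32}-T_{23}\tag{5}$$

and cyclically.

Finally, suppose $\Gamma_1>0$. The distance $d$ between driven and free solutions of (1) satisfies $\dot d\le\omega-\min(\Gamma_1,\Gamma_2)\,d$. Applying the same estimate to the remainder after first order gives

$$J(\Lambda)=J_t+J^{(1)}+O(\omega^2),\qquad J^{(1)}=O(\omega),\tag{6}$$

uniformly in $t$ and in the control. Here $J_t$ describes free evolution and $J^{(1)}$ is linear in $\mathbf h$.

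## 3 Optimal teleportation with environment-disturbed recovery operations

We begin with ideal transmission, so that the parties may share any state. Decohered channel states are treated afterwards.

**Existence of a critical rate.** Define

$$w(x)=\sqrt{(1-\nu x)\big(1-(1-\nu)x\big)},\qquad\Delta=\inf_{t\ge0}\big[c+w(x)+w(1)-1\big].\tag{7}$$

*Nonclassical teleportation is possible for every $\omega>0$ if and only if $\Delta\le0$. It is possible at $\omega=0$ if and only if $\Delta<0$.*

For the proof, note that $\mathcal R_\omega$ is invariant under conjugation by rotations about $\hat{\mathbf z}$. We may average $Y$ over these rotations and enlarge it until its partial trace is $2I$. Hence $\lambda^*\le2$ exactly when all $J(\Lambda)$ are dominated by some $Y$ whose nonzero entries are

$$Y_{01,01}=\nu+\alpha,\quad Y_{10,10}=1-\nu+\beta,\quad Y_{00,00}=2-\nu-\alpha,\quad Y_{11,11}=1+\nu-\beta,$$

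together with $Y_{00,11}=y$ and its conjugate. For free evolution,

$$Y-J_t=\begin{pmatrix}1-\nu x-\alpha&y-c\\ \bar y-c&1-(1-\nu)x-\beta\end{pmatrix}\oplus(\nu x+\alpha)\oplus\big((1-\nu)x+\beta\big).\tag{8}$$

Suppose that such a $Y$ exists and $\Gamma_1>0$. Letting $t\to\infty$ gives $\alpha,\beta\ge0$. Positivity of (8) at times $0$ and $t$ then yields

$$1-c\le|y-1|+|y-c|\le w(1)+w(x),\tag{9}$$

so $\Delta\ge0$. Pure dephasing has $\Delta=0$. Therefore $\Delta<0$ implies $\lambda^*>2$ even at $\omega=0$.

Next let $\Delta=0$, $\Gamma_1>0$ and $\omega>0$. Then $\nu<1/2$, because for $\nu=1/2$ the bracket in (7) equals $c+(1-x)/2$, which is bounded away from zero. A constant transverse drive has a steady state with

$$r_3=\frac{1-2\nu}{1+\omega^2/(\Gamma_1\Gamma_2)}<1-2\nu,$$

so any admissible $Y$ has $\alpha>0$. The bracket in (7) is no larger at $t=\infty$ than at $t=0$, so it vanishes at some $t\in(0,\infty]$. There $x<1$, and $\alpha>0$ makes the second inequality of (9) strict. This contradiction proves $\lambda^*>2$. The case $\Gamma_1=0$ follows from (13) below.

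Conversely, let $\Delta\ge0$ and put $y=1-w(1)+\Delta/2$. Since $w$ is decreasing, $|y-c|\le w(x)-\Delta/2$ for all $t$. The choice $\alpha=\beta=0$ shows that $\lambda^*\le2$ at $\omega=0$. If $\Delta>0$, small $\alpha=\beta>0$ makes (8) positive definite uniformly in $t$. By (6), $Y$ then remains admissible for small $\omega$. This completes the proof.

At zero temperature $\Delta\le0$ always, so there is no critical rate. Moreover, $\Delta<0$ means that $x>2c-c^2$ at some time, which happens exactly when $T_2<T_1$.

For an explicit example take $T_2\ll T_1$. Let the parties share

$$|\psi\rangle=\sqrt a\,|00\rangle+\sqrt b\,|11\rangle,\qquad a+b=1,$$

and let Alice measure in the Bell basis. Bob delivers his qubit at once for outcome $e_0$, after it has dephased for $e_3$, and after it has relaxed otherwise. As $T_2/T_1\to0$, equation (2) gives $\lambda=1+b+\sqrt{ab}$. The best $b$ yields $F=(7+\sqrt2)/12\simeq0.701$, although Bob applies no Hamiltonian.

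**Slow rotations in the dissipative environment.** *As $\epsilon\to0$,*

$$F^{*(di)}=\frac23+\Big[\frac12+o(1)\Big]\Big(\frac\epsilon2\Big)^{4/3}.\tag{10}$$

To attain this value, the parties share $|\psi\rangle$. Put

$$|\psi^\perp\rangle=\sqrt b\,|00\rangle-\sqrt a\,|11\rangle,\qquad|\phi\rangle=\sqrt a\,|01\rangle-\sqrt b\,|10\rangle.$$

Alice measures in the orthonormal basis containing $|\psi\rangle$ and $(|\psi^\perp\rangle\pm|\phi\rangle)/\sqrt2$. For the first outcome Bob delivers at once. For the outcomes $\pm$ he drives about the second axis until he reaches the steady state $(\pm2\epsilon,0,1)/(1+2\epsilon^2)$. For the fourth he uses either sign.

With $\tau=\mathrm{diag}(a,b)$ we have $(\tau\otimes\sigma^1)|\psi^\perp\rangle=\sqrt{ab}\,|\phi\rangle$, and (2) gives

$$\lambda=2-a^2+\frac{2\epsilon\sqrt{ab}-\epsilon^2(1-2a)}{1+2\epsilon^2}.\tag{11}$$

Let $v=(\epsilon/2)^{2/3}$. The choice $a=v$ yields $\lambda=2+3v^2+O(\epsilon^2)$, as required. The shared state is then only weakly entangled. If a Bell state must be used, (11) is still nonclassical once the available rate exceeds $(1-1/\sqrt2)\gamma$.

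For the converse, fix $0<\delta<1$ and put $s=(1+\delta)v^2$. Take

$$Y_{00,00}=2-\epsilon,\quad Y_{01,01}=\epsilon,\quad Y_{11,11}=1+s,\quad Y_{10,10}=1+2s,\quad Y_{00,11}=Y_{11,00}=1-v,$$

with all other entries zero. For any vector $\xi$,

$$\xi^\dagger(Y-J_t)\xi=N-\epsilon|\xi_{00}|^2+\epsilon|\xi_{01}|^2+(2s+c^2)|\xi_{10}|^2,\tag{12}$$

where

$$N=|\xi_{00}+(1-v-c)\xi_{11}|^2+\big[\delta v^2+2(1-c)(v+c)\big]|\xi_{11}|^2.$$

It follows that $(1-c)^2|\xi_{11}|^2\le N/(2v)$. Also, $A=|\xi_{00}|+(1-c)|\xi_{11}|$ satisfies $A^2=O(N/v)$ for fixed $\delta$.

At first order, $h_3$ changes only the phase of the coherence. The transverse field converts longitudinal into transverse components with amplitude at most $\int_0^t\omega e^{-\gamma(t-t')/2}dt'=2\epsilon(1-c)$. The reverse conversion has amplitude at most $\int_0^t\omega e^{-\gamma(t-t')-\gamma t'/2}dt'=2\epsilon c(1-c)$. Up to conjugation, the only nonzero entries of $J^{(1)}$ therefore obey

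$$|J^{(1)}_{00,11}|\le\omega tc\le2\epsilon(1-c),$$

$$|J^{(1)}_{00,01}|,\,|J^{(1)}_{11,10}|\le\epsilon(1-c),\qquad|J^{(1)}_{00,10}|,\,|J^{(1)}_{11,01}|\le\epsilon c(1-c).$$

Using the arithmetic–geometric mean inequality and $\epsilon^2=4v^3$, we get

$$\begin{aligned}|\xi^\dagger J^{(1)}\xi|&\le\epsilon A^2+2\epsilon A|\xi_{01}|+2\epsilon|\xi_{10}|\big[c|\xi_{00}|+(1-c)|\xi_{11}|\big]\\&\le(2\epsilon+\epsilon^2)A^2+\epsilon|\xi_{01}|^2+(2s+c^2)|\xi_{10}|^2+\frac N{1+\delta}.\end{aligned}$$

Subtracting this from (12) leaves at least $[\delta/(1+\delta)-O(\epsilon/v)]N$. This is nonnegative for small $\epsilon$, since $\epsilon/v\to0$. By (6), $Y+O(\epsilon^2)I$ is admissible in (3), so $\lambda^*\le2+3(1+\delta)v^2+O(\epsilon^2)$. Letting $\delta\to0$ proves (10).

**Slow rotations in the dephasing environment.** In our notation, the fidelity obtained in [11] is

$$F=\frac23+\frac1{12}\Big[c(1-\cos\omega t)-2\sqrt c\,\cos\Big(t\sqrt{\omega^2-\gamma^2/16}\Big)\Big].$$

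For $\omega\le\gamma/4$ it never exceeds $2/3$. The optimal protocol does. *As $\epsilon\to0$,*

$$F^{*(de)}=\frac23+\Big[\frac{4-3\ln3}{9}+o(1)\Big]\epsilon^2.\tag{13}$$

We use units with $\Gamma_2=1$, so that $\omega=2\epsilon$. The claim becomes $\lambda^*=2+g\omega^2/2+o(\omega^2)$ with $g=4/3-\ln3$. Split $T$ into transverse and longitudinal blocks:

$$T=\begin{pmatrix}K&p\\q^T&\zeta\end{pmatrix},\qquad\dot T=\begin{pmatrix}-I+h_3E&k\\-k^T&0\end{pmatrix}T.$$

Here $E$ is the planar rotation by $\pi/2$ and $k=(h_2,-h_1)^T$. The matrix $T^T$ is generated by the control $-\mathbf h(t-t')$, so bounds on $p$ also hold for $q$.

The equation of motion gives

$$1-\zeta^2=|p|^2+2\int_0^t|p|^2dt'.\tag{14}$$

The quantity $\varrho=|p|/\omega$ satisfies $\dot\varrho\le1-\varrho$, so $\int_0^t\varrho^2dt'\ge\int_0^\varrho y^2(1-y)^{-1}dy$. Since $1-\zeta\ge(1-\zeta^2)/2$, we obtain

$$\tfrac32|p|^2-(1-\zeta)\le|p|^2-\int_0^t|p|^2dt'\le\omega^2\big[\tfrac32\varrho^2+\varrho+\ln(1-\varrho)\big]\le g\omega^2.\tag{15}$$

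The last bracket is maximal at $\varrho=2/3$. A constant transverse pulse of duration $\ln3$ has $\varrho(t')=1-e^{-t'}+O(\omega^2)$. It therefore saturates the last two inequalities up to $O(\omega^4)$.

To attain (13), let this pulse act about the second axis and take $\hat{\mathbf z}$ to $\mathbf r_\pm=(\pm p_*,0,\zeta_*)$. If Bob applies the opposite pulse, waits for complete dephasing, and then applies the pulse itself, he realizes $T=\mathbf r_\pm\mathbf r_\pm^T$. Put $\ell=2p_*\zeta_*$. The parties share $e_0$, and Alice measures

$$e_0e_0^T,\qquad\tfrac12(e_3\pm\ell e_1)(e_3\pm\ell e_1)^T,\qquad(1-\ell^2)e_1e_1^T+e_2e_2^T.$$

Bob respectively delivers at once, realizes $\mathbf r_\pm\mathbf r_\pm^T$, or drives transversely until $T\to0$. For the middle outcomes, (5) gives $4\chi_{33}=1+\zeta_*^2-p_*^2$ and $4\chi_{13}=\pm\ell$. Using $\chi_{11}\ge0$ and (14),

$$\lambda\ge2+\tfrac14\big[\ell^2-p_*^2-(1-\zeta_*^2)\big]=2+\tfrac12g\omega^2+O(\omega^4).$$

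For the converse we need estimates that are uniform in $t$ and in the control. The ratio $y=|p|/\zeta$ obeys $\dot y\le\omega-y+\omega y^2$. For small $\omega$ this gives $|p|\le2\omega\zeta$, and hence $\zeta\ge e^{-2\omega^2t}\ge\sqrt c$. Also $|p|\le\omega(1-c)$.

Direct differentiation shows that $S=K-pq^T/\zeta$ obeys $\dot S=(-I+h_3E+pk^T/\zeta)S$. Consequently

$$p,\,q=O\big(\omega(1-c)\zeta\big),\qquad\|S-cI\|\le c(e^{2\omega t}-1)=O\big(\omega(1-c)\sqrt c\big).\tag{16}$$

Treating $t\le1/(4\omega)$ and $t>1/(4\omega)$ separately, we also get $\mathrm{tr}\,S\ge c/2-o(\omega^2)$.

Fix $\delta>0$ and take $Q=\mathrm{diag}(1,\frac14,\frac14,\frac12+\eta)$ with $4\eta=(2g+\delta)\omega^2$. It suffices to show that $W=4(Q-\chi)\ge0$ for small $\omega$. This is clear at $t=0$.

For $t>0$, equations (5) and (16) show that the transverse block of $W$ is

$$(\zeta+\mathrm{tr}\,K)I-K-K^T\ge\zeta\,[1-O(\omega)]\,I.$$

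Its couplings to the indices $0$ and $3$ have norms $|p-q|$ and $|p+q|$. Moreover, $W_{00}=3-\zeta-\mathrm{tr}\,K$ and $W_{33}=4\eta+1-\zeta+\mathrm{tr}\,K$. Since $|p+q|^2-p\cdot q\le\frac32(|p|^2+|q|^2)$, the Schur complement $W'$ satisfies

$$W'_{00}\ge1-c,\qquad\frac{(W'_{03})^2}{W'_{00}}=O(\omega^2c+\omega^4),$$

$$W'_{33}\ge4\eta+1-\zeta+\mathrm{tr}\,S-\frac{3(|p|^2+|q|^2)}{2\zeta}-O(\omega^3).$$

It therefore remains to prove

$$\frac{3(|p|^2+|q|^2)}{2\zeta}\le1-\zeta+\frac c4+2g\omega^2+o(\omega^2).\tag{17}$$

The left side is at most $12\omega^2$. We may thus assume $1-\zeta\le12\omega^2$ and $c\le48\omega^2$, so that $t\to\infty$ as $\omega\to0$. By (14), there is a time in $[t/3,2t/3]$ at which $|p|=o(\omega)$.

Cut the evolution there, and label the blocks of the earlier and later parts by 1 and 2. Both $K_i$ are $o(1)$ by (16). Block multiplication gives

$$|p|\le|p_2|+o(\omega),\qquad|q|\le|q_1|+o(\omega),\qquad\zeta=\zeta_1\zeta_2+o(\omega^2).$$

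The last relation implies $1-\zeta=(1-\zeta_1)+(1-\zeta_2)+o(\omega^2)$. Adding (15) for $(p_2,\zeta_2)$ and for $(q_1,\zeta_1)$ proves (17), and with it (13).

Outcome-dependent durations are necessary for these results. With a common duration and $\Gamma_1>0$, equation (6) gives $\lambda\le1+O(\omega)$. For dephasing, (16) gives $T=\mathrm{diag}(c,c,\zeta)+O(\omega)$ with $0<\zeta\le1$. Every $\chi$ is then within $1/8+O(\omega)$ in norm of the diagonal matrix (5) with $T=\mathrm{diag}(c,c,\frac12)$, so $\lambda\le3/2+O(\omega)$.

**The noisy environment.** Here $\Delta>0$, so a critical rate exists. *It satisfies*

$$0.5\,\gamma\le\omega_c^{(no)}\le1.4\,\gamma.\tag{18}$$

For the lower bound let $\omega\le\gamma/2$ and $T_0=\mathrm{diag}(c,c,c^2)$. Duhamel's formula bounds the trace norm by $\|T-T_0\|_1\le2\omega tc\le c\ln(1/c)$. A rotation $R$ of angle $\varphi$ has $\mathrm{tr}(R^TT_0)\le c+(c+c^2)\cos\varphi$. By (4), the matrix $Q=\mathrm{diag}(1,\frac13,\frac13,\frac13)$ dominates $\chi$ provided

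$$c+(c+c^2)\cos\varphi+c\ln(1/c)\le\tfrac53+\tfrac43\cos\varphi.$$

It is enough to check $\cos\varphi=\pm1$. The first case follows from $c\ln(1/c)\le1-c$. The second reads $c\ln(1/c)\le\frac13+c^2$. Its left side is below $1/3$ for $c\le1/5$, and never exceeds $1/e<1/3+1/25$.

For the upper bound let $\omega=1.4\gamma$ and $\Omega=\sqrt{\omega^2-\gamma^2/4}$. The parties share $e_0$. Alice measures $\frac12(e_j\pm e_0/8)(e_j\pm e_0/8)^T$ for $j=1,2,3$, completed by $\frac{61}{64}e_0e_0^T$. Bob rotates about the axis $\pm j$, or delivers at once for the last outcome. Then

$$\lambda=1+\sum_jG_j,\qquad G_j=\chi_{jj}+\frac{|\chi_{0j}|}4-\frac{1-\chi_{00}}{64}.$$

- For $j=1,2$ take $\Omega t=\pi/2$. Then $c\simeq0.3008$, $\chi_{jj}=\chi_{00}=(1+c)/4$ and $|\chi_{0j}|=\omega c^{3/2}/(2\Omega)$, so $G_j>0.336$.
- For $j=3$ take $\omega t=2\pi/3$. Then $c\simeq0.2240$, $\chi_{33}=(1+c+c^2)/4$, $\chi_{00}=(1-c+c^2)/4$ and $|\chi_{03}|=\sqrt3c/4$, so $G_3>0.330$.

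Hence $\lambda>2$.

For comparison, equation (5) of [12] gives, for $\mathcal P_0$,

$$24\big(F-\tfrac12\big)=4c+2c^2-2c\cos\omega t-4c^{3/2}\cos\Omega t.$$

This is at most $2c(1-\sqrt c)^2+(c+2c^{3/2})\omega^2t^2\le\frac18+1.03\,\epsilon^2$. That protocol thus fails for all $\omega\le1.9\gamma$. The threshold of about $1.3\gamma$ quoted in the text of [12] is inconsistent with this formula.

**Fast rotations.** Let $\kappa=(\Gamma_1+2\Gamma_2)/4$. *For every environment (1), as $\omega\to\infty$,*

$$F^*=1-\frac{2\kappa\Theta}{3\omega}+O(\omega^{-2}),\qquad\Theta=\min_{0<\theta\le\pi}\frac{3\theta}{4\sin^2(\theta/2)}\simeq2.070.\tag{19}$$

*With a common duration, the same formula holds with $\Theta=2\pi/3$.* For $\mathcal P_0$ the corresponding constant is $\pi$ in the convention of [12] and $3\pi/4$ in that of [11].

Let $u$ represent the rotation that the control would generate without noise. Its angle satisfies $\theta\le\omega t$. Expanding in the rotating frame and using (4) gives, uniformly in the control,

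$$\chi=uu^T+O(t),\qquad u^T\chi u=1-\kappa t+O(t^2).\tag{20}$$

That this first-order loss is independent of the control is known for gates [15].

For attainability, let $\mathbf n_j$ be unit vectors to the vertices of a regular tetrahedron, and put $u_j=(\cos\frac\theta2,\mathbf n_j\sin\frac\theta2)$ with $2\pi/3\le\theta\le\pi$. The parties share $e_0$, and Alice measures

$$\frac{3\,u_ju_j^T}{4\sin^2(\theta/2)}\quad(j=1,\dots,4),\qquad\Big(1-3\cot^2\frac\theta2\Big)e_0e_0^T.$$

Bob rotates by $\theta$ about $\mathbf n_j$, or delivers at once for the fifth outcome. By (20),

$$\lambda=4-\frac{3\kappa\theta}{\omega\sin^2(\theta/2)}+O(\omega^{-2}).$$

The minimizer in (19) solves $\tan(\theta/2)=\theta$, so $\theta\simeq2.331$ is in the allowed range. For $\theta=2\pi/3$ the fifth outcome disappears and all durations agree. The measurement is then a tetrahedral unitary error basis, of the kind used by Verdon and Vicary for teleportation without a shared reference frame [16].

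For the converse, let $Z$ be a diagonal matrix, bounded independently of $\omega$, with $u^TZu\le\kappa\omega t$ for all allowed operations. For $t$ below a small constant $t_1$, perturbation of the top eigenvalue in (20) gives

$$\lambda_{\max}(\chi+Z/\omega)\le1-\kappa t+u^TZu/\omega+O\big((t+1/\omega)^2\big).$$

Choose a large constant $L$. The right side is at most $1+O(\omega^{-2})$ for $t\le L/\omega$, and is below 1 for $L/\omega\le t\le t_1$.

For $t\ge t_1$ we have $0\le\det T\le e^{-4\kappa t_1}$. Such channels form a compact set containing no unitary, so $\lambda_{\max}(\chi)$ is bounded away from 1. Hence $Q=[1+O(\omega^{-2})]I-Z/\omega$ dominates every allowed $\chi$.

It remains to find $Z$ with $\mathrm{tr}\,Z\ge4\kappa\Theta$.

- For free durations take $Z=\frac43\kappa\Theta(I-e_0e_0^T)$. Then $u^TZu=\frac43\kappa\Theta\sin^2\frac\theta2\le\kappa\theta$.
- For a common duration with $\omega t\ge2\pi/3$ take $Z=\frac{2\pi}3\kappa I$.
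- For a shorter common duration take $Z=\kappa\omega tI+4\kappa[\cos^2(\omega t/2)I-e_0e_0^T]$. Its trace is $4\kappa(\omega t+1+2\cos\omega t)\ge8\pi\kappa/3$.

This proves (19).

**Decohered channel states.** Now let both qubits of $e_0$ decohere for a time $t_0$ in transit. The resulting states have concurrence [12]

$$C^{(di)}=e^{-2\gamma t_0},\qquad C^{(no)}=\max\{0,\ e^{-2\gamma t_0}+\tfrac12e^{-4\gamma t_0}-\tfrac12\},\qquad C^{(de)}=e^{-\gamma t_0}.$$

Let the recovery take place in any of the three environments. *There are constants $k_1,k_2>0$ such that, for large $\epsilon$, nonclassical teleportation is possible if $C\ge k_2/\epsilon$ and impossible for every protocol if $C\le k_1/\epsilon$.* The critical transmission times are therefore

$$\gamma t_{0,c}^{(di)}=\tfrac12\ln\epsilon+O(1),\qquad\gamma t_{0,c}^{(no)}=\tfrac12\ln(1+\sqrt2)-O(1/\epsilon),\qquad\gamma t_{0,c}^{(de)}=\ln\epsilon+O(1).\tag{21}$$

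In particular, the fixed critical times reported in [12] are not fundamental limits.

For attainability, note that when $C>0$ each state has overlap $(1+C)/2$ with $e_0$. The tetrahedral protocol, and indeed $\mathcal P_0$, then gives $\lambda\ge2+2C-O(1/\epsilon)$.

For the converse we first show that a product resource has $\lambda\le2-k_3/\epsilon$, for some $k_3>0$, whenever Bob's state $\mathbf r_0$ is pure with third component at least $-1/2$. Let $\mathbf n$ be the unit vector along $\mathbf r_0+\hat{\mathbf z}$, so that $\mathbf n\cdot\mathbf r_0=\mathbf n\cdot\hat{\mathbf z}\ge1/2$. In the dissipative, noisy and dephasing environments, respectively, $D=1-|\mathbf r|^2$ obeys

$$\dot D/\gamma=(1-r_3)^2-D,\qquad2(1+r_3^2-D),\qquad1-r_3^2-D.$$

The last two expressions are nonnegative. The slab $1/4\le\mathbf n\cdot\mathbf r\le3/8$ is at distance at least $1/8$ from both poles, and the region below it is at least that far from $\hat{\mathbf z}$. Hence there is a constant $D_0>0$ such that $\dot D\ge\gamma(D_0-D)$ in the slab, and $\dot D\ge0$ below it whenever $D\le D_0$.

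Crossing the slab takes time at least $1/[8(\omega+2\gamma)]$. Every reachable point with $\mathbf n\cdot\mathbf r\le1/4$ thus has $|\mathbf r|\le1-2\delta$, where $\delta$ is a constant multiple of $1/\epsilon$. These points lie within $1-\delta$ of $\delta\mathbf n$. All other points satisfy $|\mathbf r-\delta\mathbf n|^2\le1-\delta/2+\delta^2$.

For small $\delta$, all reachable states are therefore dominated by $\frac12[(2-\delta/5)I+\delta\,\mathbf n\cdot\boldsymbol\sigma]$. Equation (2) gives $\lambda\le2-\delta/5$, as claimed.

Now write

$$\rho+\tfrac C2\big(|01\rangle\langle01|+|10\rangle\langle10|\big)=(1+C)\rho'.$$

In each channel state the only coherence is $\rho_{00,11}$, and $\rho_{01,01}=\rho_{10,10}\ge\rho_{00,11}-C/2$. So $\rho'$ has positive partial transpose and is separable [17].

Bob's marginal of $\rho'$ has $r_3\ge0$. In a decomposition into pure product states, at least one third of the weight therefore has $r_3\ge-1/2$. The other terms have $\lambda\le2$. Since (2) is linear and positive in $\rho$,

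$$\lambda\le(1+C)\Big(2-\frac{k_3}{3\epsilon}\Big).$$

This is at most 2 when $C\le k_3/(6\epsilon)$, which completes the proof.

**Comparison of the environments.** Table 1 collects the results for ideal transmission.

*Table 1. Critical rates and leading terms of the optimal fidelity, with $\epsilon=\omega/\gamma$ and $\Theta$ as in (19).*

| Environment | $\omega_c/\gamma$ | $F^*-2/3$ as $\epsilon\to0$ | $1-F^*$ as $\epsilon\to\infty$ |
|---|---|---|---|
| dissipative | $0$ | $\frac12(\epsilon/2)^{4/3}$ | $\Theta/(3\epsilon)$ |
| noisy | between $0.5$ and $1.4$ | not positive | $2\Theta/(3\epsilon)$ |
| dephasing | $0$ | $\frac{4-3\ln3}{9}\epsilon^2$ | $\Theta/(6\epsilon)$ |

For fast rotations $F^{*(de)}>F^{*(di)}>F^{*(no)}$, with errors in the ratio $1:2:4$. This extends the ordering of [12] to optimal protocols. For slow rotations the ordering becomes $F^{*(di)}>F^{*(de)}>F^{*(no)}$. The physical reason is that a slow receiver relies on the environment for most of the correction, and dissipation supplies him with a reset to a pure state.

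## 4 Summary and discussion

We have optimized teleportation over shared states, measurements and bounded recovery controls. A critical rotation rate exists exactly when the quantity $\Delta$ of (7) is positive. It is absent for pure dephasing and for every zero-temperature environment (1), and when $\Delta<0$ waiting alone is enough. Equations (10), (13) and (19) give the optimal fidelity with sharp leading constants, and (21) gives the optimal growth of the critical transmission time.

The removal of the critical rate requires the delivery time to depend on Alice's outcome, as when the qubit is passed on or stored as soon as its correction ends. Some outcomes then involve long waits. The one-third reduction of the error at large $\omega$ needs no such freedom. As in [11,12], we have taken Alice's measurement to be perfect and given Bob no ancilla.

Two questions remain open. The critical rate of the noisy environment is only bracketed by (18), and we have not determined $F^*$ at intermediate values of $\omega/\gamma$.
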